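\documentclass{elsart}

\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{The Stochastic Origin of the Havriliak-Negami Law in Its
Whole Parameter Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known limit theorems for relaxation rates give the
Havriliak-Negami response $(1+(i\omega)^a)^{-b}$ only for $b\le1$,
whereas atypical dielectric data are fitted with $b>1$. A cluster
scheme is presented that gives this law for all $0<a\le1$, $0<ab\le1$,
which is the largest range allowed to any random relaxation rate. Its
cooperative regions are the valleys between record barriers, and the
exponent $ab$ is a probability. The same limit theorem yields the
Dissado-Hill, stretched exponential and extended
Jurlewicz-Weron-Stanislavsky laws. It is proved that $b>1$ cannot be
reached by any finite hierarchy of independent renewal levels, nor by
coupling the sizes and rates in the usual cluster model. The
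convergence holds with a uniformly small relative error, so that
Jonscher's energy criterion is obtained without first passing to an
infinite system. The resulting two-power-law responses obey one
fractional differential equation.
\end{abstract}

\end{frontmatter}

\section{Introduction}
The dielectric spectra of disordered materials usually show two
fractional power laws \cite{Jon}. If the frequency is measured in
suitable units, the normalized susceptibility
$\phi^\star(\omega)=(\chi(\omega)-\chi_\infty)/(\chi_0-\chi_\infty)$
behaves as
\begin{equation}
1-\phi^\star(\omega)\propto(i\omega)^{p}\quad(\omega\ll1),\qquad
\phi^\star(\omega)\propto(i\omega)^{-q}\quad(\omega\gg1).\label{wings}
\end{equation}
In Jonscher's notation $p=m$ and $q=1-n$. The relaxation is called
typical if $p\ge q$ and atypical if $p<q$. Both kinds are observed. The
standard fitting formula is the Havriliak-Negami (HN) function
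\begin{equation}
\phi^\star_{\rm HN}(\omega)=\frac{1}{(1+(i\omega)^a)^b}\,,\label{HN}
\end{equation}
for which $p=a$ and $q=ab$. It contains the Debye (D), Cole-Cole (CC)
and Cole-Davidson (CD) laws. Atypical data require $b>1$ \cite{HH}.
Such values are legitimate, since the HN relaxation function is a
mixture of exponentials for all $0<a\le1$, $0<ab\le1$ \cite{CMV,GMM}.

The probabilistic theory explains an empirical law by showing that the
total relaxation rate of a large system has a limit distribution which
is insensitive to microscopic details. The correlated-cluster model of
Jurlewicz and Weron \cite{JJW,Jur}, on which the scenario of
Stanislavsky \cite{Sta} rests, produces in this way the
Kohlrausch-Williams-Watts (KWW) law and the HN law with $b\le1$. Later
the atypical exponents were obtained by replacing an overshoot of a
random sum by an undershoot. This gives a different function, the
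Jurlewicz-Weron-Stanislavsky (JWS) law $1-(1+(i\omega)^{-a})^{-c}$ with
$c\le1$ \cite{SWT,SW10} (see also \cite{GHP}). The review \cite{SW17}
records that the stochastic scenarios do not yield (\ref{HN}) with
$b>1$. One can write the corresponding waiting time as a stable process
at a gamma-distributed instant \cite{Pil,Sta}, but then the gamma law
is postulated and no total rate is constructed.

In this paper we obtain the missing range from a limit theorem. Our
scheme leads to the response
\begin{equation}
\phi^\star(\omega)=I_{1/(1+(i\omega)^a)}\!\left(\frac qa\,,\frac pa\right),
\qquad 0<a,\,p,\,q\le1,\label{main}
\end{equation}
where $I_x(b,c)=\int_0^xy^{b-1}(1-y)^{c-1}dy/B(b,c)$ is the regularized
incomplete beta function. For $p=a$ this is the HN law with an
arbitrary $b\le1/a$.

Several ingredients are borrowed. The opening of relaxation channels
one after another is an idea of Palmer et al.\ \cite{PSAA}, and records
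were used in glassy dynamics by Sibani and Littlewood \cite{SL}. The
construction was suggested by two facts about random partitions. Pitman
and Yor \cite{PY} obtain the two-parameter Poisson-Dirichlet law by a
stable fragmentation of the one-parameter law, and James \cite{Jam}
identifies powers of $1+s^a$ as transforms of the associated random
means. The three-parameter Mittag-Leffler distribution met below is
known from urn and restaurant models \cite{Jan,Moh}. Our proofs do not
depend on these works. They use only classical theorems on Laplace
transforms, renewal processes and regular variation \cite{Fel,BGT}.

The following questions are answered:
\begin{description}
\item[$\diamond$] how many clusters fit into a landscape of random
barriers (Section~\ref{s2});
\item[$\diamond$] how the law (\ref{main}) arises as a limit, and why
its range cannot be enlarged (Section~\ref{s3});
\item[$\diamond$] why the earlier schemes stop at $b=1$
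(Section~\ref{s4});
\item[$\diamond$] at which frequencies a finite system obeys the power
laws and the energy criterion (Section~\ref{s5});
\item[$\diamond$] which macroscopic equation governs the response
(Section~\ref{s6}).
\end{description}

\section{Self-Similarity of Barrier Landscapes}\label{s2}
Throughout, $\Rightarrow$ denotes convergence in distribution and $C$ a
positive constant which may change from line to line. The variables
$\eta,\eta'$ are standard exponential, and $G_b$ has the gamma density
$t^{b-1}e^{-t}/\Gamma(b)$. They are independent of each other and of
the system.

Let $\xi_1,\xi_2,\ldots$ be positive, independent and identically
distributed (i.i.d.) lengths, and let $S_k=\xi_1+\cdots+\xi_k$. The
number of pieces needed to cover the length $x$ is
$\kappa(x)=\min\{k\ge0:S_k\ge x\}$. The function
$\Psi(y)=1-\langle e^{-y\xi_1}\rangle$ is increasing and concave. We
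assume that
\begin{equation}
\lim_{y\to0}\frac{\Psi(wy)}{\Psi(y)}=w^a\qquad(w>0)\label{RV}
\end{equation}
for some $0<a\le1$. For $a<1$ this means that $\Pr(\xi_1>x)$ varies
regularly with index $-a$. The hypotheses of \cite{Sta}, a pure power
tail or a finite mean ($a=1$), give the stronger property
\begin{equation}
\Psi(y)\sim{\rm const}\cdot y^a\qquad(y\to0).\label{pure}
\end{equation}
Condition (\ref{RV}) implies Potter's bounds \cite[Theorem 1.5.6]{BGT}:
for each $\delta>0$,
\begin{equation}
C^{-1}(y'/y)^{a-\delta}\le\Psi(y')/\Psi(y)\le C\,(y'/y)^{a+\delta},
\qquad 0<y\le y'\le1.\label{Pot}
\end{equation}

Let the sites $1,2,\ldots$ carry i.i.d.\ barrier heights with any
continuous distribution. A barrier is a record if it is higher than all
the preceding ones. A \emph{valley} consists of a record site and the
sites following it before the next record. Each valley is
\emph{marked}, independently, with probability $q\in(0,1]$. Each marked
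valley is covered from the left by its own independent copy of the
sequence $\xi_i$, so that no piece extends over a record barrier. Thus
a marked valley of $\ell$ sites takes $\kappa(\ell)$ pieces, and an
unmarked one takes none. Denote by $J(n)$ the number of pieces used on
the first $n$ sites, the last valley being cut off at the site $n$.
Then $J(0)=0$, and $J(n)$ is nondecreasing and tends to infinity. We
call this a \emph{rough axis} with parameters $(a,q)$.

We also allow a \emph{flat axis}, which has no barriers, so that
$J(n)=\kappa(n)$. For a flat axis we assume (\ref{pure}) and put $q=a$.
In both cases $b=q/a$.

It is convenient to stop the count at the geometric site
$T_\lambda=\lfloor\eta/\lambda\rfloor$, for which
$\Pr(T_\lambda\ge n)=e^{-\lambda n}$. For small $\mu>0$ put
$\varepsilon=e^\mu-1$ and define $\lambda_\mu$ by
$\Psi(\lambda_\mu)=\varepsilon$. The basic estimate of the paper is
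\begin{equation}
\langle e^{-\mu J(T_\lambda)}\rangle=
\frac{1+o(1)}{[1+(\lambda_\mu/\lambda)^a]^{b}}
\quad\mbox{as }\mu\to0,\mbox{ uniformly in }0<\lambda\le1.\label{key}
\end{equation}

To prove it, introduce the nondecreasing function
$h(x)=1-\langle e^{-\mu\kappa(x)}\rangle$. Since
$\Pr(\kappa(\eta/y)>k)=\langle e^{-yS_k}\rangle=(1-\Psi(y))^k$, we have
\begin{equation}
\int_0^\infty ye^{-yx}h(x)\,dx=\frac{\varepsilon}{\varepsilon+\Psi(y)}\,.
\label{hL}
\end{equation}
Consider first a rough axis and put $u_n=\langle e^{-\mu J(n)}\rangle$.
The last valley among the first $n$ sites begins at the highest
barrier. Its length is therefore uniform on $\{1,\ldots,n\}$, and the
barriers before it are in a uniformly random order. Hence
\[
nu_n=\sum_{\ell=1}^n(1-qh(\ell))\,u_{n-\ell},\qquad u_0=1.
\]
This gives
$\sum_nu_nx^n=\exp\sum_\ell(1-qh(\ell))x^\ell/\ell$. Taking
$x=e^{-\lambda}$ and multiplying by $1-x$, we find
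\begin{equation}
\langle e^{-\mu J(T_\lambda)}\rangle=e^{-q\Sigma(\lambda)},\qquad
\Sigma(\lambda)=\sum_{\ell\ge1}\frac{h(\ell)}{\ell}\,e^{-\lambda\ell}.
\label{exact}
\end{equation}
By monotonicity of $h$, the ratio of
$-\Sigma'(y)=\sum_\ell h(\ell)e^{-y\ell}$ to
$\int_0^\infty e^{-yx}h(x)dx$ lies between $e^{-y}$ and $e^y$.
Integrating over $\lambda\le y\le1$ and using (\ref{hL}), we get
\[
\left|\Sigma(\lambda)-\int_\lambda^1
\frac{\varepsilon}{\varepsilon+\Psi(y)}\frac{dy}{y}\right|
\le\Sigma(1)+2\int_0^1\frac{\varepsilon\,dy}{\varepsilon+\Psi(y)}\,.
\]
The right side does not depend on $\lambda$, and it tends to zero with
$\mu$ by dominated convergence. After the substitution
$y=\lambda_\mu w$ the integral on the left becomes
$\int_{\lambda/\lambda_\mu}^\infty v_\mu(w)\,dw/w$. Here
$v_\mu(w)=[1+\Psi(\lambda_\mu w)/\Psi(\lambda_\mu)]^{-1}$ for
$w\le1/\lambda_\mu$, and $v_\mu(w)=0$ otherwise. The difference
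$|v_\mu(w)-(1+w^a)^{-1}|$ tends to zero by (\ref{RV}), and it is at
most $C\min(w^{a/2},w^{-a/2})$ by (\ref{Pot}). So its integral against
$dw/w$ over the whole half-line tends to zero. Consequently, uniformly
in $\lambda$,
\[
\Sigma(\lambda)=\int_{\lambda/\lambda_\mu}^\infty\frac{dw}{w(1+w^a)}+o(1)
=\frac1a\ln[1+(\lambda_\mu/\lambda)^a]+o(1),
\]
which is (\ref{key}).

For a flat axis put
$M=\langle e^{-\mu\kappa(\eta/\lambda)}\rangle
=[1+\Psi(\lambda_\mu)/\Psi(\lambda)]^{-1}$. The inequalities
$T_\lambda\le\eta/\lambda<T_\lambda+1$ and the lack of memory of
$T_\lambda$ give
\[
M\le\langle e^{-\mu\kappa(T_\lambda)}\rangle
\le1-e^{-\lambda}+e^{-\lambda}M
\le M\left(1+\frac{\lambda\varepsilon}{\Psi(\lambda)}\right)
\le M\left(1+\frac{\varepsilon}{\Psi(1)}\right).
\]
By (\ref{pure}), $\Psi(\lambda_\mu)/\Psi(\lambda)$ is equivalent to
$(\lambda_\mu/\lambda)^a$ uniformly for $\lambda\le\lambda_\mu^{1/2}$.
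For larger $\lambda$ both tend to zero uniformly. This completes the
proof of (\ref{key}).

Now let $\Lambda\to\infty$ and take $\mu=u\Psi(1/\Lambda)$ with $u>0$
fixed. Then $\Lambda\lambda_\mu\to u^{1/a}$ by (\ref{RV}). For
$\lambda=t/\Lambda$ the right side of (\ref{key}) tends to
$(1+ut^{-a})^{-b}$, that is,
\begin{equation}
\Psi(1/\Lambda)\,J(T_{t/\Lambda})\Rightarrow t^{-a}G_b\qquad(t>0).
\label{gam}
\end{equation}
The gamma law thus appears as a limit, and its index $b=q/a$ may exceed
one.

To return to a fixed number of sites, consider the bounded monotone
functions $w\mapsto\langle\exp(-u\Psi(1/n)J(\lfloor nw\rfloor))\rangle$.
By (\ref{gam}) their Laplace transforms tend to
$t^{-1}(1+ut^{-a})^{-b}$. For $t^a>u$ this is, term by term, the
transform of the continuous function $E^b_{a,1}(-uw^a)$, where
\[
E^{b}_{a,d}(z)=\sum_{k=0}^\infty
\frac{\Gamma(b+k)\,z^k}{\Gamma(b)\,k!\,\Gamma(d+ak)}\,.
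\]
Helly's selection theorem and the uniqueness of Laplace transforms show
that the functions converge to $E^b_{a,1}(-uw^a)$ for every $w>0$.
Taking $w=1$ and using the continuity theorem, we obtain
\begin{equation}
\Psi(1/n)\,J(n)\Rightarrow Z_{a,b},\qquad
\langle e^{-uZ_{a,b}}\rangle=E^b_{a,1}(-u),\qquad
\eta^aZ_{a,b}\stackrel{d}{=}G_b.\label{Z}
\end{equation}
The last identity is (\ref{gam}) at $t=1$. It shows that $Z_{a,b}>0$
and that
$\langle Z_{a,b}^z\rangle=\Gamma(b+z)/[\Gamma(b)\Gamma(1+az)]$ for
${\rm Re}\,z>-b$.

We shall also need the moment bound
\begin{equation}
\langle J(n)^r\rangle^{1/r}\le C_r/\Psi(1/n)\qquad(n\ge1,\ r>0).
\label{mom}
\end{equation}
It suffices to take $r\ge1$. For a flat axis the bound follows from
$\Pr(\kappa(n)>k)\le e\langle e^{-S_k/n}\rangle\le e^{1-k\Psi(1/n)}$.
For a rough axis let $n_j$ be the number of sites left after the last
$j$ valleys are removed. Given $n_{j}\ge1$, the number $n_{j+1}$ is
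uniform on $\{0,\ldots,n_j-1\}$. Hence
$\langle(n_j/n)^d\rangle\le(1+d)^{-j}$ for $d>0$. The next valley to be
removed has at most $n_j$ sites. By the flat case and (\ref{Pot}), its
contribution to $J(n)$ has $L^r$ norm at most
$C(1+ar/2)^{-j/r}/\Psi(1/n)$. Summation over $j\ge0$ gives (\ref{mom}).

\section{Probabilistic Origin of the Extended Empirical Laws}\label{s3}
The relaxing system is built from two independent axes. Each of them
may be rough or flat.

The sites of the \emph{size axis} are the $N$ dipoles, and the pieces
are the clusters, of sizes $N_i$. Every cluster contains one active
dipole. An unmarked valley is a frozen region without active dipoles.
We denote the parameters of this axis by $(\alpha,p)$, put
$c=p/\alpha$, and write $\Psi_1$ and $K$ in place of $\Psi$ and $J$.
The system has $K(N)$ active dipoles. A flat size axis is the usual
division into clusters \cite{JJW,Sta}.

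The sites of the \emph{rate axis} are relaxation channels of unit rate,
which can be opened only in succession. An additional channel, number
0, is always open. Each active dipole opens a stretch of length
$\beta_i$, its individual rate, but a record barrier screens its
action. A marked valley has to be opened by the dipoles. An unmarked
one opens by itself as soon as it is reached. This axis has the
parameters $(a,q)$, the index $b=q/a$, the function $\Psi_2$ and the
count $J$. Since $J(n)$ dipoles are needed to open the channels up to
$n$, the total rate is
\begin{equation}
R_N=\#\{n\ge0:\ J(n)\le K(N)\}.\label{R}
\end{equation}
On a flat rate axis this is the usual sum of individual rates up to
rounding, $R_N=1+\lfloor\beta_1+\cdots+\beta_{K(N)}\rfloor$.

Define $A_N$ by $\Psi_2(1/A_N)=\Psi_1(1/N)$. If both axes satisfy
(\ref{pure}), then $A_N\sim{\rm const}\cdot N^{\alpha/a}$. As in
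\cite{JJW,Sta}, the relaxation function is an average over the
disorder:
\[
\tilde\beta_N=\frac{R_N}{A_N}\,,\qquad
\phi_N(t)=\langle e^{-t\tilde\beta_N}\rangle,\qquad
F_N(s)=\left\langle\frac{\tilde\beta_N}{s+\tilde\beta_N}\right\rangle.
\]
Here $F_N$ is the Laplace transform of the response function
$-d\phi_N/dt$, so that $\phi_N^\star(\omega)=F_N(i\omega)$. Symbols
without the index $N$ refer to the limit.

Since $1-e^{-\lambda R}=\Pr(T_\lambda<R)$ for an integer $R\ge0$, the
definition (\ref{R}) gives
\begin{equation}
1-\phi_N(t)=\Pr\big(J(T_{t/A_N})\le K(N)\big).\label{comp}
\end{equation}
Multiply both counts by $\Psi_2(1/A_N)=\Psi_1(1/N)$. They are
independent, and by (\ref{gam}) and (\ref{Z}) they converge to
$t^{-a}G_b$ and $Z_{\alpha,c}$. As $G_b$ has a density,
\begin{equation}
\phi_N(t)\to\phi(t)=\Pr(G_b>t^aZ_{\alpha,c}).\label{phi}
\end{equation}
Write $G_b=\eta^aZ'_{a,b}$ with an independent copy $Z'_{a,b}$ of
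$Z_{a,b}$, and average over $\eta$. Then (\ref{phi}) becomes the
Laplace transform of $\tilde\beta=(Z_{\alpha,c}/Z'_{a,b})^{1/a}$. This
variable has the moments
\begin{equation}
\langle\tilde\beta^z\rangle=
\frac{\Gamma(c+z/a)}{\Gamma(c)\,\Gamma(1+\alpha z/a)}\cdot
\frac{\Gamma(b-z/a)}{\Gamma(b)\,\Gamma(1-z)}\,,\qquad
-ac<{\rm Re}\,z<q.\label{Mel}
\end{equation}
Moreover, $F(s)=1-\langle\phi(\eta'/s)\rangle
=\Pr(s^aG_b\le\eta'^{\,a}Z_{\alpha,c})$. If $\alpha=a$, the variable
$\eta'^{\,a}Z_{a,c}$ is a gamma variable $G'_c$ independent of $G_b$.
The ratio $G_b/(G_b+G'_c)$ has the beta distribution, and so
\begin{equation}
F(s)=\Pr\left(\frac{G_b}{G_b+G'_c}\le\frac1{1+s^a}\right)
=I_{1/(1+s^a)}(b,c).\label{F}
\end{equation}
The identity extends to $s=i\omega$ by analytic continuation. We have
proved the main result.

\emph{For all $\alpha,a,p,q\in(0,1]$, for any continuous barrier
distributions, and for any distributions of $N_i$ and $\beta_i$
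satisfying (\ref{RV}) with the indices $\alpha$ and $a$ (and
(\ref{pure}) on a flat axis), the normalized total rate
$\tilde\beta_N$ converges in distribution to the law (\ref{Mel}). For
$\alpha=a$ the response is (\ref{main}). In particular, a flat size
axis and a rough rate axis with the same index $a$ give the HN law
(\ref{HN}) with $b=q/a$, which takes every value in $(0,1/a]$.}

\begin{table}
\caption{The responses given by the limit theorem. On a rough axis $p$
or $q$ is arbitrary in $(0,1]$.}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Law & Response & Indices & Size axis & Rate axis\\ \hline
D & $F=(1+s)^{-1}$ & $\alpha=a=1$ & flat & flat\\
KWW & $\phi=\exp(-t^a)$ & $\alpha=1$ & flat & flat\\
CC & $F=(1+s^a)^{-1}$ & $\alpha=a$ & flat & flat\\
CD & $F=(1+s)^{-q}$ & $\alpha=a=1$ & flat & rough\\
HN & $F=(1+s^a)^{-q/a}$ & $\alpha=a$ & flat & rough\\
JWS & $F=1-(1+s^{-a})^{-p/a}$ & $\alpha=a$ & rough & flat\\
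DH & $F=I_{1/(1+s)}(q,p)$ & $\alpha=a=1$ & rough & rough\\
GG & $-\phi'\propto t^{q-1}\exp(-t^a)$ & $\alpha=1$ & flat & rough\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} lists the special cases. They follow from
$I_x(b,1)=x^b$, $I_x(1,c)=1-(1-x)^c$ and $Z_{1,1}=1$. The row DH is the
Dissado-Hill function \cite{DH}, because
$I_x(q,p)\propto x^q\,{}_2F_1(q,1-p;1+q;x)$. The row GG is the
generalized gamma response, which was introduced in \cite{Sta} as a
formal interpolation between the CD and KWW laws. The parameters of
(\ref{main}) have separate meanings. The index $a$ comes from the
microscopic tails. On rough axes the exponents $p$ and $q$ of
(\ref{wings}) are the probabilities that a valley is marked. No tail
condition is imposed on the barriers.

The range of parameters cannot be enlarged by any scheme of random
rates. Indeed, suppose that (\ref{F}), with some $a,b,c>0$, equals
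$\langle\beta/(s+\beta)\rangle$ for a random $\beta\ge0$. Then $sF(s)$
is nondecreasing, which forces $ab\le1$. Next, $(1-F(s))/s$ is
nonincreasing, which forces $ac\le1$. Finally,
\begin{equation}
-F'(s)=\frac{a}{B(b,c)}\,\frac{s^{ac-1}}{(1+s^a)^{b+c}}\label{dF}
\end{equation}
must be analytic for $|\arg s|<\pi$. For $a>1$ it is unbounded near
$e^{i\pi/a}$, so $a\le1$.

\section{Restrictions of Renewal Structures}\label{s4}
One might hope to reach $b>1$ within the usual cluster model, either by
adding levels to it or by letting the rates depend on the sizes. We
show that both attempts fail.

By a \emph{renewal level} we mean one of the four random maps
\[
x\mapsto S_{\lfloor x\rfloor},\qquad x\mapsto\kappa(x),\qquad
x\mapsto S_{\kappa(x)},\qquad x\mapsto S_{\kappa(x)-1}
\]
(sum, count, overshoot and undershoot, with $S_{-1}=0$). It is built
from an i.i.d.\ sequence satisfying (\ref{RV}) with some index
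$\gamma\in(0,1]$. A \emph{finite hierarchy} is a composition of
finitely many independent levels, in any order. Its value at $N$ is the
total rate. The model of \cite{JJW,Sta} is a count of clusters,
followed by an overshoot for the cooperative regions and by a sum of
rates. An undershoot in the middle gives the JWS law.

The limits of single levels are classical
\cite[XIII.6 and XIV.3]{Fel}, \cite[Sections 8.6 and 8.8]{BGT}. After
division by regularly varying functions of the indices $1/\gamma$,
$\gamma$, $1$, $1$, the four maps converge in distribution, as
$x\to\infty$, to
\[
Q_\gamma,\qquad Q_\gamma^{-\gamma},\qquad V_\gamma^{-1},\qquad V_\gamma.
\]
Here $\langle e^{-sQ_\gamma}\rangle=\exp(-s^\gamma)$, the variable
$V_\gamma$ is beta distributed with parameters $(\gamma,1-\gamma)$, and
$V_1=1$. Their moments are
\begin{equation}
\langle Q_\gamma^z\rangle=\frac{\Gamma(1-z/\gamma)}{\Gamma(1-z)}\,,\qquad
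\langle V_\gamma^z\rangle=\frac{\Gamma(\gamma+z)}{\Gamma(\gamma)\Gamma(1+z)}\,.
\label{QV}
\end{equation}
Let a map with the positive limit $\zeta_1$ be followed by an
independent level with the limit $\zeta_2$ and the normalization index
$H$. Conditioning on the first map and using the uniform convergence
theorem for regular variation, we see that the composition has the
limit $\zeta_2\zeta_1^H$. By induction, the limit of a finite hierarchy
is a product of positive powers of independent variables from the above
list. Any other normalization with a positive finite limit changes it
only by a constant factor.

Thus the characteristic function of the logarithm of the limiting rate
is, apart from a factor $e^{i\,{\rm const}\cdot y}$, a finite product
of ratios $\Gamma(x\pm idy)/[\Gamma(x)\Gamma(1\pm id'y)]$ with
$x,d,d'>0$. By Stirling's formula, the continuous logarithm of such a
ratio, taken to vanish at $y=0$, equals
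\[
C_1\,y\ln y+C_2\,y+(x-1)\left(\ln y\pm\frac{i\pi}{2}\right)+C_3+o(1)
\qquad(y\to+\infty)
\]
with a \emph{real} constant $C_3$. Sums and counts have $x=1$. An
undershoot has $x=\gamma$ and the upper sign, and an overshoot has
$x=\gamma$ and the lower sign. The function (\ref{Mel}) at $z=iy$ is a
product of two such ratios, with $x=c$ for the upper sign and $x=b$ for
the lower one. If the two laws coincide, so do the continuous
logarithms. Comparing the coefficients of $\ln y$ and the imaginary
constants, we get
\begin{equation}
b=1-\sum_{\rm overshoots}(1-\gamma_j),\qquad
c=1-\sum_{\rm undershoots}(1-\gamma_j).\label{rule}
\end{equation}
Conversely, let $b,c\le1$. A count, an undershoot, an overshoot and a
sum with the indices $a,c,b,a$ have the limit
$(Q_a/Q'_a)(V_c/V'_b)^{1/a}$. By (\ref{QV}) its moments are (\ref{Mel})
with $\alpha=a$. This half merely combines the known constructions of
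\cite{Jur,SWT,SW10}. Therefore \emph{the response (\ref{F}) is the
limit of a finite hierarchy if and only if $b\le1$ and $c\le1$.}

Now we drop the independence of sizes and rates, together with all tail
assumptions. Let $X_j>0$ be the number of dipoles in the $j$-th
cooperative region and $Y_j>0$ its rate. The pairs $(X_j,Y_j)$ are
i.i.d., with an arbitrary joint law. Put
\[
L=\min\{l:X_1+\cdots+X_l\ge N\},\qquad W_N=Y_1+\cdots+Y_L.
\]
The model of \cite{JJW,Sta} has this form, up to a convention about the
last region which changes $W_N$ by a stochastically bounded amount.
Suppose that $W_N/D_N\Rightarrow\tilde\beta\in(0,\infty)$ for some
constants $D_N$. Then $D_N\to\infty$. The increment $W_{N+1}-W_N$ is
dominated by a copy of $W_1$, so $W_{N+1}/D_N$ has the same limit, and
$D_{N+1}/D_N\to1$.

Put $m_X(x)=\langle\min(X_1/x,1)\rangle$ and define $m_Y$ in the same
way. Let $e_N(x)$ be the mean of the smaller of $L$ and the first $l$
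with $Y_1+\cdots+Y_l\ge x$. Up to this stopping time the terms
$\min(Y_j/x,1)$ add up to $W_N/x$ if $W_N<x$, and to a number in
$[1,2]$ otherwise. The terms $\min(X_j/N,1)$ add up to at most 2, and
to at least 1 if $W_N<x$. Wald's identity gives
\begin{gather*}
\langle\min(W_N/x,1)\rangle\le m_Y(x)\,e_N(x)
\le2\langle\min(W_N/x,1)\rangle,\\
\Pr(W_N<x)\le m_X(N)\,e_N(x)\le2.
\end{gather*}
For some $\delta>0$ and all large $N$ we have
$\langle\min(W_N/D_N,1)\rangle\ge\delta$. Hence
$e_N(D_N)\ge\delta/m_Y(D_N)$ and $m_X(N)\le2m_Y(D_N)/\delta$. Fix
$0<s<1$ and put $\rho(x)=m_Y(x/s)/m_Y(x)$. We apply the inequalities at
$x=sD_N$ and at $x=D_N/s$, and use the monotonicity of $e_N$:
\[
\Pr(W_N<sD_N)\le\frac4\delta\,\rho(sD_N),\qquad
\rho(D_N)\le\frac2\delta\,\langle\min(sW_N/D_N,1)\rangle.
\]
Since $m_Y(x)$ is nonincreasing and $xm_Y(x)$ is nondecreasing,
$\rho(x)/\rho(x')\to1$ when $x/x'\to1$. Therefore
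$\limsup_{x\to\infty}\rho(x)=\limsup_N\rho(D_N)$, and in the limit
\begin{equation}
\Pr(\tilde\beta<s)\le8\delta^{-2}\langle\min(s\tilde\beta,1)\rangle
\le16\,\delta^{-2}F(1/s).\label{typ}
\end{equation}
Suppose that $F(s)=O(s^{-q})$ at infinity, with $q\le1$. Then
(\ref{typ}) gives $\langle\tilde\beta^{-r}\rangle<\infty$ for every
$0<r<q$, and $1-F(s)\le s^r\langle\tilde\beta^{-r}\rangle$. So the
exponents in (\ref{wings}) satisfy $p\ge q$. \emph{The usual cluster
model gives no atypical relaxation, whatever the dependence inside a
region and whatever the normalization.}

\section{Energy Criterion in Finite Systems}\label{s5}
We return to the scheme of Section~\ref{s3}. The power laws
(\ref{wings}) concern frequencies at which $\phi^\star$ or
$1-\phi^\star$ is small. Convergence in distribution controls only the
absolute error, so it justifies these laws only if $N\to\infty$ is
taken first. The uniformity in (\ref{key}) removes this restriction.

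We begin with the small values of the count on one axis with parameters
$(a,q)$. Let $\Lambda_N\to\infty$ and $t_N\to0$, and put
$U_N=\Psi(1/\Lambda_N)J(T_{t_N/\Lambda_N})$. Let $Y_N\ge0$ be
independent of $U_N$, with $Y_N\Rightarrow Y$ and
$\sup_N\langle Y_N^r\rangle<\infty$ for some $r>b$. Then
\begin{equation}
t_N^{-q}\Pr(U_N\le Y_N)\to\frac{\langle Y^b\rangle}{\Gamma(1+b)}\,,
\label{small}
\end{equation}
and the same holds with a strict inequality.

Indeed, (\ref{key}) with $\mu=u\Psi(1/\Lambda_N)$ gives
\[
t_N^{-q}\langle e^{-uU_N}\rangle
=(1+o(1))\,[t_N^a+(\Lambda_N\lambda_\mu)^a]^{-b}\to u^{-b}.
\]
By the extended continuity theorem \cite[XIII.1]{Fel}, the monotone
functions $P_N(y)=t_N^{-q}\Pr(U_N\le y)$ converge to $y^b/\Gamma(1+b)$.
The convergence is locally uniform, because the limit is continuous.
The term $o(1)$ above is uniform in $0<u\le1$. For $y\ge1$ take
$u=1/y$. Then $\Psi(\lambda_\mu)\ge\Psi(1/\Lambda_N)/y$, so (\ref{Pot})
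gives, for all large $N$,
\[
P_N(y)\le e\,t_N^{-q}\langle e^{-U_N/y}\rangle
\le2e\,(\Lambda_N\lambda_\mu)^{-q}\le C\,y^{q/(a-\delta)}.
\]
Choose $\delta$ so small that $q/(a-\delta)<r$. Then the variables
$P_N(Y_N)$ and $P_N(Y_N-0)$ are uniformly integrable, and
(\ref{small}) follows.

Apply this to (\ref{comp}) with $\Lambda_N=A_N$ and
$Y_N=\Psi_1(1/N)K(N)$, whose moments are bounded by (\ref{mom}). For
every sequence $t_N\to0$ we get
\begin{equation}
1-\phi_N(t_N)\sim\frac{\langle Z_{\alpha,c}^b\rangle}{\Gamma(1+b)}\,t_N^q
\sim1-\phi(t_N),\label{short}
\end{equation}
where the second relation comes from (\ref{phi}). The monotone
functions $\phi_N$ also converge to $\phi$ uniformly. Hence
$(1-\phi_N(t))/(1-\phi(t))\to1$ uniformly in $t>0$. Since
$F_N(s)=s\int_0^\infty e^{-st}(1-\phi_N(t))\,dt$, we conclude that
$F_N(s)/F(s)\to1$ uniformly in $s>0$.

To pass to imaginary $s$, let $\mathcal G(z)=\int d\nu(\beta)/(z+\beta)$
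with a positive measure $\nu$ on $(0,\infty)$, and let
$\vartheta=\arg z\in(-\pi,\pi)$. From
${\rm Re}\,[e^{-i\vartheta/2}(z+\beta)]=(|z|+\beta)\cos(\vartheta/2)$
it follows that
\begin{equation}
\cos(\vartheta/2)\,\mathcal G(|z|)\le|\mathcal G(z)|
\le\mathcal G(|z|)/\cos(\vartheta/2).\label{sec}
\end{equation}
For any sequence $\omega_N>0$ the analytic functions
$F_N(\omega_Nz)/F(\omega_Nz)$ are therefore locally bounded in the cut
plane. They tend to 1 for $z>0$, and by Vitali's theorem also at $z=i$.
Thus, \emph{under the assumptions of Section~\ref{s3} alone,}
\begin{equation}
\lim_{N\to\infty}\ \sup_{\omega>0}
\left|\frac{\phi_N^\star(\omega)}{\phi^\star(\omega)}-1\right|=0.
\label{hf}
\end{equation}
By (\ref{short}), $F(s)\sim{\rm const}\cdot s^{-q}$ as $s\to\infty$,
and the same argument extends this to $s=i\omega$. Write
$\phi_N^\star=\chi'_N-i\chi''_N$. For $q<1$ we obtain the energy
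criterion
\begin{equation}
\frac{\chi''_N(\omega)}{\chi'_N(\omega)}\to\cot\frac{(1-q)\pi}{2}
\label{en}
\end{equation}
\emph{as $N$ and $\omega$ tend to infinity in an arbitrary manner.} Its
constant is fixed by the probability $q$, even when the individual
rates have a different tail index.

At low frequencies the size of the system does matter. Assume that
$\alpha=a$, that $p<1$, and that $\Psi_2(y)/\Psi_1(y)$ has a finite
positive limit as $y\to0$. These conditions hold for the HN law with
$a<1$ and pure power tails. Then $A_N/N$ has a finite positive limit.
Take $s_N\to0$ with $Ns_N\to\infty$, and put
\[
T=\lfloor s_NA_N\,\eta/\eta'\rfloor,\qquad H_N(n)=\Pr(K(n)<J(T)).
\]
By (\ref{comp}), $1-F_N(s_N)=\langle\phi_N(\eta'/s_N)\rangle=H_N(N)$.

Let $Y_N=\Psi_1(1/(Ns_N))\,J(T)$. The normalizing factor is equivalent
to $\Psi_2(1/(s_NA_N))$. So (\ref{gam}), applied for a given $\eta'$,
yields $Y_N\Rightarrow G_b/\eta'^{\,a}$. By (\ref{mom}) and
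(\ref{Pot}),
$\langle Y_N^r\rangle\le C\langle(1+\eta/\eta')^{(a+\delta)r}\rangle$.
This is finite for some $r>c$ and small $\delta$, because $ac=p<1$. We
may therefore apply (\ref{small}) to the size axis, with
$\Lambda_N=Ns_N$ and $t_N=xs_N$:
\[
s_N^{-p}\int_0^\infty e^{-xw}H_N(\lfloor Nw\rfloor)\,dw\to
\frac{\Gamma(b+c)\,\Gamma(1-p)}{\Gamma(b)\,\Gamma(1+c)}\,x^{p-1}
\qquad(x>0).
\]
The right side is the Laplace transform of $w^{-p}/(cB(b,c))$. By the
extended continuity theorem the integrals of
$s_N^{-p}H_N(\lfloor Nw\rfloor)$ over bounded intervals converge. These
functions are monotone, so they also converge at each $w>0$. At $w=1$
we get
\[
1-F_N(s_N)\sim\frac{s_N^p}{c\,B(b,c)}\sim1-F(s_N).
\]
For $s$ bounded away from zero, $(1-F_N)/(1-F)\to1$ follows from the
uniform convergence of $F_N$. The functions $(1-F_N(z))/z$ and
$(1-F(z))/z$ satisfy (\ref{sec}), so Vitali's theorem applies again.
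Hence
\begin{equation}
\lim_{N\to\infty}\ \sup_{\omega\ge\omega_N}
\left|\frac{1-\phi_N^\star(\omega)}{1-\phi^\star(\omega)}-1\right|=0
\qquad\mbox{whenever }N\omega_N\to\infty.\label{lf}
\end{equation}

The scale $1/N$ is sharp. We have
$1-F_N(1/A_N)\le1-F_N(s_N)=O(s_N^p)$ however slowly $Ns_N$ grows, and
therefore $1-F_N(1/A_N)=O(N^{-p})$. Since $R_N\ge1$,
\[
|1-\phi_N^\star(\omega)|\le\omega A_N\langle R_N^{-1}\rangle
\le2\omega A_N\,(1-F_N(1/A_N))\le C\,(N\omega)^{1-p}\,\omega^p.
\]
So the ratio in (\ref{lf}) tends to zero if $N\omega\to0$. \emph{Under
the stated conditions a finite system shows both power laws
(\ref{wings}) at the frequencies $\omega\gg1/N$, and it loses the first
one for $\omega\ll1/N$.}

\section{A Common Macroscopic Equation}\label{s6}
The CD and HN responses are usually described by operators more
complicated than the fractional derivative \cite{Sta,GMM}. If
coefficients linear in time are allowed, the fractional derivative
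suffices for the whole family (\ref{main}).

Let $f=-d\phi/dt$ and $g(t)=tf(t)$. The Laplace transform of $g$ is
(\ref{dF}). Expanding it in powers of $s^{-a}$ and inverting term by
term, we get
\begin{equation}
f(t)=\frac{a}{B(b,c)}\,t^{q-1}E^{b+c}_{a,1+q}(-t^a).\label{f}
\end{equation}
Thus $g=\sum_kg_k\,t^{q+ak}/\Gamma(1+q+ak)$, where $g_0=a/B(b,c)$ and
\[
a(k+1)\,g_{k+1}=-(p+q+ak)\,g_k.
\]
The Riemann-Liouville derivative $D^a$ maps $t^d/\Gamma(1+d)$ to
$t^{d-a}/\Gamma(1+d-a)$. The recurrence is therefore equivalent to
\begin{equation}
D^a\left[t\frac{dg}{dt}-q\,g\right]+t\frac{dg}{dt}+p\,g=0,\label{eq}
\end{equation}
and $g$ is the only solution of this series form with the given $g_0$.
The order of the equation is the microscopic index $a$, and its two
constants are Jonscher's exponents. The choice $p=a$ gives the HN law,
$q=a$ the JWS law, and $a=1$ the DH law.

\section{Concluding Remarks}
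We have derived from one limit theorem every HN and JWS law that is a
mixture of exponentials, together with the other responses of
Table~\ref{tab}. The cases $b>1$ and $c>1$ lie outside all finite
hierarchies of independent renewal levels. In the barrier scheme the
value $b=1$ is not a boundary. The HN relaxation becomes atypical when
the probability $q$ exceeds the microscopic index $a$. For $b\le1$ the
barrier scheme and the usual cluster model have the same limit, so a
measured HN spectrum does not by itself determine the internal
structure of a material.

Like the cluster model, the scheme is a probabilistic description of an
ensemble, and we have not derived it from the Hamiltonian of a
particular substance. Relations (\ref{hf}) and (\ref{lf}) give no rate
of convergence. Such a rate would require more information on the
microscopic distributions than condition (\ref{RV}).

\end{document}
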